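\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Flux}{Flux}

\begin{document}
\title{A short proof of hyperbolic mass rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Jang, and Martin that equality in the asymptotically hyperbolic positive mass theorem occurs only for hyperbolic space. The hypotheses are unchanged. The static potential is obtained from the Fredholm alternative for a single scalar operator.
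\end{abstract}
\maketitle

\section{Introduction}

The positive mass theorem of R.~Schoen and S.-T.~Yau \cite{SY} and E.~Witten \cite{Witten} singles out Euclidean space by a lower bound on scalar curvature and the vanishing of an invariant at infinity. The first results of this kind for hyperbolic space are due to M.~Min-Oo \cite{MinOo} and to L.~Andersson and M.~Dahl \cite{AD}. The corresponding invariant, found by X.~Wang \cite{Wang01} and by P.~Chru\'sciel and M.~Herzlich \cite{CH}, is a vector $(p_0,p)\in\mathbb{R}\times\mathbb{R}^n$. For asymptotically hyperbolic spin manifolds with scalar curvature at least $-n(n-1)$, they proved
\begin{equation}\label{eq:pmt}
p_0\ge |p|,
\end{equation}
with equality only for hyperbolic space. The spin assumption was removed by Andersson, M.~Cai, and G.~Galloway \cite{ACG} for $n\le 7$ under special asymptotics. Later proofs of \eqref{eq:pmt} without spinors include \cite{CD, Sakovich, HKLZ, Tsang}.

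The equality case for general asymptotics was settled by L.-H.~Huang, H.~C.~Jang, and D.~Martin. Their theorem needs \eqref{eq:pmt} only for nearby metrics with the same scalar curvature. Our purpose is to give a simpler proof of it. Definitions are recalled in Section~\ref{sec:prelim}.

\begin{Theorem}[{\cite[Theorem 2]{HJM}}]\label{thm:main}
Let $(M,g)$ be asymptotically hyperbolic of order $q$ and dimension $n\ge3$, with $R_g\ge -n(n-1)$ and $p_0(g)=|p(g)|$. Assume that
\begin{itemize}
\item[($\star$)] $p_0(\gamma)\ge |p(\gamma)|$ for every smooth metric $\gamma$ with $R_\gamma=R_g$ that is sufficiently close to $g$ in $C^{2,\alpha}_{-q}$.
\end{itemize}
Then $(M,g)$ is isometric to $\mathbb{H}^n$.
\end{Theorem}

The metrics in ($\star$) are asymptotically hyperbolic with $R_\gamma\ge-n(n-1)$, so ($\star$) is an instance of \eqref{eq:pmt}. The statement without ($\star$), \cite[Theorem 3]{HJM}, therefore follows as it does there, by quoting that inequality from \cite{CD}.

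We keep the plan of \cite{HJM}, which has its origin in \cite{Bartnik, HL}: a minimizer of mass is static, and a static metric whose mass integral vanishes is hyperbolic. Most of the work lies in the first step, which is the following statement (compare \cite[Theorem 4.3]{HJM}). Here $H_g(V)$ is the mass integral of $V\in\mathcal V=\operatorname{span}\{\sqrt{1+r^2},x_1,\dots,x_n\}$, and $L_g$ is the linearization of scalar curvature.

\begin{Theorem}\label{thm:static}
Let $(M,g)$ be asymptotically hyperbolic of order $q$, and let $V\in\mathcal V$. Assume that $H_\gamma(V)\ge H_g(V)$ for every smooth metric $\gamma$ with $R_\gamma=R_g$ that is sufficiently close to $g$ in $C^{2,\alpha}_{-q}$. Then $L_g^*f=0$ for some smooth function $f$ with $f-V\in C^{2,\alpha}_{1-q}$.
\end{Theorem}

In \cite{HJM}, both the cokernel of $L_g$ and a Lagrange multiplier have to be controlled in the dual of a weighted H\"older space. This is done by regularity theory for distributions and a growth dichotomy for solutions of $L_g^*u=\tau$, derived from the asymptotics of inhomogeneous ODEs along geodesic rays. The same variational method underlies the extension by Huang and Jang \cite{HJ}.

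We use none of these tools. Instead we consider the operator $P=(n-1)\Delta+R_g$, which describes $L_g$ on conformal variations and serves in \cite{HJM} to show that $L_g$ has closed range. It is symmetric and of index zero, so the only obstruction to solving $Pv=\psi$ is its finite-dimensional kernel $N$. The key observation is that each $w\in N$ also gives a variation $wg$ that preserves scalar curvature to first order, and that \emph{stationarity of the mass in these directions is exactly the condition for solving $Pf=0$ with $f$ asymptotic to $V$}. Linear algebra then shows that one of the solutions is a static potential. The second step also becomes shorter. We exclude a nonzero null mass vector before integrating $\nabla^2f=fg$, so the study of solutions without critical points in \cite[Proposition 4.5]{HJM} is not needed.

Several ingredients come from earlier work. Supplementing conformal variations by finitely many compactly supported tensors is a device of J.~Corvino and Schoen \cite{CS}; see Dahl and A.~Sakovich \cite{DS} for the hyperbolic setting. When $R_g=-n(n-1)$ we have $N=0$, and our first variation is essentially the one computed by Dahl, R.~Gicquaud, and Sakovich \cite{DGS} for conformally hyperbolic ends. Conformal changes also yield rigidity in \cite{ACG} and in recent work of Y.~Shi, C.~Sun, and Z.~Wang \cite{SSW}. Those proofs assume an expansion at conformal infinity and apply positivity of mass to metrics with a different scalar curvature, which ($\star$) does not allow. Finally, the passage from static to Einstein rests on identities of X.~Wang \cite{Wang05} and Herzlich \cite{Herzlich}, as it does in \cite{HJM}; see also \cite[Theorem V.1]{CGP}.

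We prove every lemma that we use, including the known ones. The analytic background consists of the maximum principle and Schauder theory on bounded domains \cite{GT}, the fact that a compact perturbation of an isomorphism is Fredholm of index zero, and the implicit function theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotically hyperbolic manifolds}
We write $\mathbb{H}^n=(\mathbb{R}^n,b)$, where $n\ge3$,
\[
b=\frac{dr^2}{1+r^2}+r^2g_{S^{n-1}},\qquad r=|x|.
\]
Let $M$ be a connected $n$-manifold without boundary in which the complement of a compact set is identified with the exterior of a ball in $\mathbb{H}^n$. Keeping them unchanged near infinity, we extend $b$ to a smooth metric and $r$ to a smooth positive function on $M$. Fix $\alpha\in(0,1)$. The space $C^{\ell,\alpha}_{-s}$ consists of the functions or tensors $u$ on $M$ for which
\[
\|u\|_{C^{\ell,\alpha}_{-s}}=\sup_{x\in M}\,r(x)^s\,\|u\|_{C^{\ell,\alpha}(B_1(x))}<\infty,
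\]
where the unit balls and local norms are those of $b$.

\begin{definition}
Let $q\in(\frac n2,n)$. A smooth complete metric $g$ on $M$ is \emph{asymptotically hyperbolic of order $q$} if $g-b\in C^{2,\alpha}_{-q}$ and $R_g+n(n-1)\in C^{0,\alpha}_{-n-\epsilon}$ for some $\epsilon>0$.
\end{definition}

\begin{notation}
From now on $g$ is such a metric. Operators, inner products, and integrals refer to $g$ unless another metric is indicated. We put $Z=\Ric_g+(n-1)g$, so that $Z=O(r^{-q})$. For a one-form $\omega$ we write
\[
\Flux\omega=\lim_{r\to\infty}\int_{S_r}\omega(\nu)\,d\sigma,
\]
where $S_r$ is the coordinate sphere and $\nu$ its outward unit normal.
\end{notation}

The area of $S_r$ is comparable to $r^{n-1}$, and $|dr|$ is comparable to $r$. So if $\tau>n-1$, a function that is $O(r^{-\tau})$ is integrable on $M$, and a one-form that is $O(r^{-\tau})$ has zero flux. This applies to $\tau=2q-1$. In particular, the flux of a one-form that is $O(r^{1-q})$ is the same for $b$ and for $g$.

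\subsection{The mass and its expression by the Ricci tensor}
The linearized scalar curvature $L=L_g$ and its formal adjoint are
\[
Lh=-\Delta\tr h+\Div\Div h-h\cdot\Ric_g,\qquad L^*u=-(\Delta u)g+\nabla^2u-u\Ric_g,
\]
where $h$ is a symmetric $2$-tensor. They are related by
\begin{equation}\label{eq:green}
u\,Lh-h\cdot L^*u=\Div U_g(u,h),\qquad U_g(u,h)=u(\Div h-d\tr h)+(\tr h)\,du-h(\nabla u,\cdot).
\end{equation}
Let $\mathcal V$ be the span of $V_0=\sqrt{1+r^2}$ and $V_i=x_i$, $1\le i\le n$. Each $V\in\mathcal V$ satisfies $\nabla_b^2V=Vb$ and $L_b^*V=0$ on $\mathbb{H}^n$. We use the same letter for a smooth function on $M$ that equals $V$ near infinity. Then $V\in C^{2,\alpha}_{1}$, and the decay of $g-b$ gives
\begin{equation}\label{eq:almost}
L^*f\in C^{0,\alpha}_{1-q}\qquad\text{for all } f\in V+C^{2,\alpha}_{1-q}.
\end{equation}

\begin{definition}[\cite{Wang01,CH}]
The \emph{mass integral} of $V\in\mathcal V$ is $H_g(V)=\Flux U_b(V,g-b)$. The \emph{mass} of $g$ is given by $p_0(g)=H_g(V_0)$ and $p(g)=(H_g(V_1),\dots,H_g(V_n))$.
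\end{definition}

The limit exists because, near infinity, $\Div_bU_b(V,g-b)=V(R_g+n(n-1))+O(r^{1-2q})$ is integrable. The next lemma is due to Herzlich \cite{Herzlich}, and the proof is a linearized form of his.

\begin{lemma}\label{lem:ricci}
If $R_g=-n(n-1)$, then $\Flux Z(\nabla V,\cdot)=-\frac{n-2}{2}H_g(V)$ for all $V\in\mathcal V$.
\end{lemma}
\begin{proof}
For any metric $\gamma$, the tensor $G(\gamma)=\Ric_\gamma-\frac12\big(R_\gamma+(n-1)(n-2)\big)\gamma$ is divergence free and has trace $-\frac{n-2}2(R_\gamma+n(n-1))$. Note that $G(b)=0$ on $\mathbb{H}^n$ and $G(g)=Z$. Let $e$ be a smooth symmetric tensor on $\mathbb{H}^n$ equal to $g-b$ near infinity, and let $G'=\frac{d}{dt}\big|_{t=0}G(b+te)$. Differentiating the two identities gives $\Div_bG'=0$ and $\tr_bG'=-\frac{n-2}2L_be$. By \eqref{eq:green},
\[
\Div_b\big(G'(\nabla_bV,\cdot)\big)=V\tr_bG'=-\tfrac{n-2}{2}\Div_bU_b(V,e).
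\]
Integrating over large balls in $\mathbb{H}^n$, we get $\Flux G'(\nabla_bV,\cdot)=-\frac{n-2}2H_g(V)$. Taylor's formula gives $Z=G'+O(r^{-2q})$, so $Z(\nabla V,\cdot)-G'(\nabla_bV,\cdot)=O(r^{1-2q})$ has zero flux.
\end{proof}

\subsection{The Fredholm alternative for conformal variations}
Define $Pv=(n-1)\Delta v+R_gv$. Then
\begin{equation}\label{eq:P}
L(vg)=-Pv=\tr L^*v.
\end{equation}

\begin{lemma}\label{lem:fredholm}
For $0<s<n$, the kernel $N$ of $P:C^{2,\alpha}_{-s}\to C^{0,\alpha}_{-s}$ is finite dimensional and independent of $s$. The range consists of those $\psi$ with $\psi\perp N$, that is, $\int_Mw\psi=0$ for all $w\in N$.
\end{lemma}
\begin{proof}
We first recall why $A=\Delta-n:C^{2,\alpha}_{-s}\to C^{0,\alpha}_{-s}$ is an isomorphism (compare \cite{GL}). By the maximum principle, $A$ is injective on functions tending to zero. We compute
\[
Ar^{-s}=\big((s+1)(s-n)+o(1)\big)r^{-s},
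\]
so $Ar^{-s}\le-cr^{-s}$ on $\{r\ge r_0\}$ for some $c>0$ and large $r_0$. Given $\psi\in C^{0,\alpha}_{-s}$ and $j>r_0$, solve $Au_j=\psi$ on $\{r\le j\}$ with $u_j=0$ on $S_j$. The maximum principle gives first $|u_j|\le\frac1n\sup|\psi|$, and then $|u_j|\le Cr^{-s}$ on $\{r_0\le r\le j\}$, with $C$ independent of $j$. By the interior Schauder estimates, which are uniform on unit balls, a subsequence converges locally to a solution $u\in C^{2,\alpha}_{-s}$ of $Au=\psi$.

Now $P=(n-1)A+\eta$, where $\eta=R_g+n(n-1)\in C^{0,\alpha}_{-n}$. Multiplication by $\eta$ is compact from $C^{2,\alpha}_{-s}$ to $C^{0,\alpha}_{-s}$. Indeed, it is a norm limit of multiplications by compactly supported functions, and these are compact by the Arzel\`a--Ascoli theorem. So $P$ is Fredholm of index zero. If $w$ is in its kernel, then $(n-1)Aw=-\eta w\in C^{0,\alpha}_{-n}$, and the first paragraph shows that $w\in C^{2,\alpha}_{-s'}$ for every $s'\in(0,n)$. Thus $N$ does not depend on $s$.

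In particular $N\subset C^{2,\alpha}_{1-n}$, so the integrals in the statement converge. For $w\in N$ and $v\in C^{2,\alpha}_{-s}$, the form $w\,dv-v\,dw=O(r^{1-n-s})$ has zero flux, and hence $\int_MwPv=\int_MvPw=0$. The range is therefore contained in $\{\psi:\psi\perp N\}$. Both spaces have codimension $\dim N$, so they are equal.
\end{proof}

\section{Deformations with fixed scalar curvature}\label{sec:deform}

In this section we construct the metrics to which ($\star$) will be applied. We begin with a classical property of static potentials \cite{FM}.

\begin{lemma}\label{lem:static}
If $L^*u=0$ for a smooth function $u\not\equiv0$, then
\[
R_g=-n(n-1),\qquad \Delta u=nu,\qquad \nabla^2u=u(g+Z).
\]
\end{lemma}
\begin{proof}
Eliminating $\Delta u$ by taking the trace, we find $\nabla^2u=u\big(\Ric_g-\frac{1}{n-1}R_g\,g\big)$. Along each geodesic this is a homogeneous linear ODE, so if $u$ and $du$ had a common zero, $u$ would vanish identically. Hence $\{u\ne0\}$ is dense. The contracted Bianchi identity gives $0=\Div L^*u=-\frac12u\,dR_g$. So $R_g$ is constant, equal to its limit $-n(n-1)$, and the other two equations follow.
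\end{proof}

Let $w_1,\dots,w_m$ be a basis of $N$, where $m=0$ is allowed. These functions are smooth by elliptic regularity. If $w\in N$ and $L^*w=0$, then $\Delta w=nw$ by Lemma~\ref{lem:static}, and $w=0$ by the maximum principle. Thus $L^*w_1,\dots,L^*w_m$ are linearly independent, and we can choose symmetric $2$-tensors $k_1,\dots,k_m\in C_c^\infty$ with
\begin{equation}\label{eq:dual}
\int_Mw_i\,Lk_j=\int_Mk_j\cdot L^*w_i=\delta_{ij}.
\end{equation}
Fix $s\in(q,n)$, and define the following spaces of symmetric $2$-tensors:
\begin{align*}
X&=\{vg+k:\ v\in C^{2,\alpha}_{-s},\ k\in C_c^\infty\},\qquad X_0=\{h\in X:\ Lh=0\},\\
E&=\Big\{vg+\sum_jc_jk_j:\ v\in C^{2,\alpha}_{-s},\ v\perp N,\ c_j\in\mathbb{R}\Big\}\subset X.
\end{align*}
The space $E$ is closed in $C^{2,\alpha}_{-s}$, being the sum of a closed subspace and a finite-dimensional one. No topology on $X$ is needed.

\begin{lemma}\label{lem:split}
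The map $L:E\to C^{0,\alpha}_{-s}$ is an isomorphism. Consequently $X=X_0\oplus E$.
\end{lemma}
\begin{proof}
By \eqref{eq:P}, the equation $L(vg+\sum_jc_jk_j)=\psi$ reads $Pv=\sum_jc_jLk_j-\psi$. By Lemma~\ref{lem:fredholm} and \eqref{eq:dual}, it can be solved for $v$ if and only if $c_i=\int_Mw_i\psi$ for all $i$. In that case exactly one solution satisfies $v\perp N$.
\end{proof}

\begin{proposition}\label{prop:variation}
Let $h\in X_0$. For small $|t|$ there are smooth metrics $g_t$ with $R_{g_t}=R_g$ and $g_t-g=th+o(t)$ in $C^{2,\alpha}_{-s}$. For every $V\in\mathcal V$ and every $f\in V+C^{2,\alpha}_{1-q}$, they satisfy
\[
H_{g_t}(V)=H_g(V)-t\int_Mh\cdot L^*f+o(t).
\]
\end{proposition}
\begin{proof}
The scalar curvature $R_{g+e}$ is a polynomial in $(g+e)^{-1}$, $\nabla e$, $\nabla^2e$, and $\Ric_g$. Hence $e\mapsto R_{g+e}-R_g$ is a smooth map from a neighborhood of $0$ in $C^{2,\alpha}_{-s}$ to $C^{0,\alpha}_{-s}$, and
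\begin{equation}\label{eq:taylor}
|R_{g+e}-R_g-Le|\le C\|e\|^2_{C^{2,\alpha}_{-s}}\,r^{-2s}.
\end{equation}
By Lemma~\ref{lem:split} and the implicit function theorem, there is a $C^1$ curve $y(t)\in E$ with $y(0)=0$ such that $g_t=g+th+y(t)$ has scalar curvature $R_g$. Differentiating gives $Ly'(0)=-Lh=0$, so $y'(0)=0$.

For fixed $t$ we have $g_t=(1+v)g+k$ with $k$ smooth and $v\in C^{2,\alpha}_{\mathrm{loc}}$. Then $R_{g_t}=R_g$ is a quasilinear equation for $v$ with smooth coefficients. For small $|t|$ its principal part is close to $-(n-1)\Delta v$, so $v$ is smooth by Schauder theory.

Let $e_t=g_t-g$. Since $U_b(V,e_t)-U_g(f,e_t)=O(r^{1-2q})$, identity \eqref{eq:green} gives
\[
H_{g_t}(V)-H_g(V)=\Flux U_g(f,e_t)=\int_Mf\,Le_t-\int_Me_t\cdot L^*f.
\]
By \eqref{eq:taylor}, $|fLe_t|\le Ct^2r^{1-2s}$, so the first integral is $O(t^2)$. By \eqref{eq:almost} and the integrability of $r^{1-q-s}$, the second is $t\int_Mh\cdot L^*f+o(t)$.
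\end{proof}

\begin{remark}
In \cite{HJM}, $C^{2,\alpha}_{-q}$ denotes the closure of the compactly supported $C^{2,\alpha}$ tensors in the weighted norm. Because $s>q$, the tensors $g_t-g$ lie in that closure. Our proof therefore applies under either convention.
\end{remark}

\section{The static potential and rigidity}\label{sec:rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
The metrics of Proposition~\ref{prop:variation} satisfy $H_{g_t}(V)\ge H_g(V)$ for small $t$ of both signs. Therefore
\begin{equation}\label{eq:critical}
\int_Mh\cdot L^*f=0\qquad\text{for all }h\in X_0\text{ and all }f\in V+C^{2,\alpha}_{1-q}.
\end{equation}
For $w\in N$ we have $wg\in X_0$ by \eqref{eq:P}. Taking $h=wg$ and $f=V$ in \eqref{eq:critical} shows that $PV\perp N$. Moreover $PV\in C^{0,\alpha}_{1-q}$ by \eqref{eq:almost}, and $0<q-1<n$. So Lemma~\ref{lem:fredholm} provides $f\in V+C^{2,\alpha}_{1-q}$ with $Pf=0$. By \eqref{eq:dual}, after adding an element of $N$ to $f$ we have
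\[
\tr L^*f=-Pf=0\qquad\text{and}\qquad\int_Mk_j\cdot L^*f=0\quad\text{for }j=1,\dots,m.
\]
Thus $\int_Mh\cdot L^*f$ vanishes for $h\in E$ as well as for $h\in X_0$. By Lemma~\ref{lem:split} it vanishes for all $h\in X$, in particular for all $h\in C_c^\infty$. Hence $L^*f=0$. The function $f$ is smooth because $Pf=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a=p(g)/p_0(g)$ if $p_0(g)>0$, and $a=0$ if $p_0(g)=0$. Let $V=\sqrt{1+r^2}-a\cdot x$. Since $|a|\le1$, this function is positive and unbounded on $\mathbb{H}^n$, and the metrics in ($\star$) satisfy
\[
H_\gamma(V)=p_0(\gamma)-a\cdot p(\gamma)\ge0=H_g(V).
\]
Theorem~\ref{thm:static} gives $f$ with $L^*f=0$ and $f-V\in C^{2,\alpha}_{1-q}$. As $q>1$, we have $f-V\to0$ at infinity. So $f\not\equiv0$ and $\liminf_{r\to\infty}f\ge0$. By Lemma~\ref{lem:static},
\[
R_g=-n(n-1),\qquad\Delta f=nf,\qquad\nabla^2f=f(g+Z).
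\]
The second equation rules out a negative minimum, so $f\ge0$. The strong maximum principle then gives $f>0$.

The first equation shows that $Z$ is trace free and divergence free. Together with the third, this yields X.~Wang's identity \cite{Wang05}
\[
\Div\big(Z(\nabla f,\cdot)\big)=Z\cdot\nabla^2f=f|Z|^2.
\]
Since $Z(\nabla f-\nabla V,\cdot)=O(r^{1-2q})$, Lemma~\ref{lem:ricci} gives
\[
\int_Mf|Z|^2=\Flux Z(\nabla V,\cdot)=-\tfrac{n-2}{2}H_g(V)=0.
\]
Hence $Z=0$ and $\nabla^2f=fg$.

Now apply Lemma~\ref{lem:ricci} again, this time to $V_0$. Because $Z=0$, it gives $p_0(g)=0$. Thus $a=0$, and $f=\sqrt{1+r^2}+o(1)$ attains a positive minimum. The classical Proposition~\ref{prop:obata} below completes the proof.
\end{proof}

\begin{proposition}[\cite{Tashiro}]\label{prop:obata}
Let $(M,g)$ be complete and connected. If a smooth function $f$ satisfies $\nabla^2f=fg$ and has a critical point $o$ with $f(o)>0$, then $(M,g)$ is isometric to $\mathbb{H}^n$.
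\end{proposition}
\begin{proof}
Normalize $f(o)=1$. Along unit speed geodesics from $o$ we have $f''=f$ and $f'(0)=0$, so $f(\exp_o\xi)=\cosh|\xi|$ for all $\xi\in T_oM$. Comparing with a minimizing geodesic to the same point, we get $d(o,\exp_o\xi)=|\xi|$. Hence $o$ has no cut points, and $\exp_o$ is a diffeomorphism.

In geodesic polar coordinates, write $g=d\rho^2+\sigma_\rho$, so that $f=\cosh\rho$. The tangential part of $\nabla^2f=fg$ reads $\frac12(\sinh\rho)\,\partial_\rho\sigma_\rho=(\cosh\rho)\,\sigma_\rho$. Thus $(\sinh\rho)^{-2}\sigma_\rho$ is independent of $\rho$, and letting $\rho\to0$ identifies it with $g_{S^{n-1}}$. Therefore $g=d\rho^2+(\sinh\rho)^2g_{S^{n-1}}$.
\end{proof}

\end{document}
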